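# Exact Avalanche Size and Interevent Time Statistics in a Fluidity Model of Amorphous Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slowly sheared amorphous materials release stress in avalanches, and the distribution of the times between them often keeps its shape when small events are discarded. We prove this invariance for a nonlinear fluidity model of a soft glass, in the limit of weak additive noise, and obtain the size and interevent time distributions explicitly. The size exponent crosses over from $4/3$ to $\alpha=3/2+\delta$, where $\delta$ is the ratio of damping to multiplicative noise. In the second range, all size thresholds give the same rescaled interevent time law. This law is not a Gamma distribution: its density is finite at the origin and has a power-law tail whose exponent obeys $(\gamma_\infty-2)(\alpha-1)=1/2$. These results correct, in this limit, the exponents previously inferred for the model from scaling arguments.

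---

Many driven systems, from foams to faults, alternate between quiet loading and sudden relaxation, with event sizes distributed as $P[S]\sim S^{-\alpha}$ [1,2]. The interevent time $t_i$ has a regularity of its own. In earthquakes, rock fracture and sheared soft glasses, removing the events below a size $s$ changes the time unit of $P[t_i]$ but hardly changes its shape [3–5]. That shape is usually fitted by a Gamma law $t_i^{-\gamma}e^{-t_i/t_0}$, and Ref. [6] argued from a scale invariance hypothesis that $\gamma=3-2\alpha$.

Muhren *et al.* [7] recently proposed a dynamical explanation, based on the fluidity description of soft glasses [8]. They froze the stress, computed the stationary distribution of the fluidity $f$, and substituted $S\sim f^2$ and $t_i\sim1/f$. This gives $\alpha=5/4+\delta/2$ and $\gamma=1/2-\delta$. Invariance under coarse-graining in size was checked numerically. The identification $S\sim f^2$ has since been used in forecasting [9]. As far as we know, the event statistics have not been derived from the coupled dynamics.

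In this letter we give that derivation for weak additive noise, keeping all nonlinear terms and the evolution of the stress. Several ingredients are known in other settings:

- The exponent $4/3$ is that of Brownian areas [10], and thresholding a signal is known to produce it [11].
- First passage in a logarithmic potential gives a variable size exponent in the ABBM model [12].
- Power laws coexist with recurrent giant events in self-organized bistability [13], and characteristic events were noted for the present model in Ref. [9].
- A Poisson process with a prescribed slow rate has broadly distributed waiting times [14], with tail exponent $2+1/p$ when the rate grows as $t^p$ [15].

Our contribution is to prove how these mechanisms arise together in the fluidity model, with all prefactors. In particular, the dynamics fixes $p$ in terms of $\alpha$. Proofs are given in the Supplementary Material (SM).

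The space-independent model of Ref. [7] couples the stress $\Sigma$ to the fluidity $f=\phi^2$ through the Itô equations

$$d\Sigma=\tau^{-1}(\dot\Gamma-\phi^2\Sigma)\,dt,\tag{1}$$

$$d\phi=\left[-R\phi+m(\Sigma)\phi^3-\phi^3|\phi|\right]dt+\sqrt{\epsilon_0+\epsilon_1\phi^2}\,dW.\tag{2}$$

Here $\dot\Gamma$ is the shear rate, $m^2=(\Sigma-1)^{1/n}/\Sigma$ for $\Sigma>1$, and $m=0$ otherwise. An avalanche is a maximal interval on which $d\Sigma/dt<0$, and its size is $S=-\int\Sigma\,d\Sigma$. At threshold $s$, an interevent time runs from the end of one avalanche with $S>s$ to the start of the next.

We put $\delta=R/\epsilon_1$ and assume

$$0\le\delta\le\tfrac12,\qquad \tfrac13<n<1,\qquad \dot\Gamma\,\sup_\Sigma\frac{m(\Sigma)}{\Sigma}<\frac{\epsilon_1}{4}.\tag{3}$$

The first condition is the range in which the space-independent model is used [9], and the last expresses slow driving. The values $n=1/2$, $\dot\Gamma=0.01$, $\epsilon_1=0.1$ of Ref. [7] satisfy the last two conditions. Define

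$$\mu=\delta+\tfrac12,\qquad \nu=\frac{1-n}{2n},\qquad b=1+\mu\nu,\qquad B=\frac{\sqrt\pi\,\Gamma(\mu)}{\Gamma(\mu+1/2)},$$

where $\Gamma(\cdot)$ is Euler's function. The relevant stress and time scales are

$$\Sigma_*=\left[\frac{bB\,\Gamma(\mu)\,\dot\Gamma}{2\tau\epsilon_1}\left(\frac{\epsilon_1^2}{\epsilon_0}\right)^{\mu}\right]^{1/b},\qquad t_*=\frac{\tau\Sigma_*}{\dot\Gamma}.\tag{4}$$

We start from $\phi=0$ and a fixed positive stress, and observe a record of length $Ht_*$. We let $\epsilon_0\to0$ with $H$ and all other parameters fixed. The threshold $s$ may depend on $\epsilon_0$, but stays above some fixed $s_0>0$. The symbols $\simeq$ and $\ll$ mean that the ratio of the two sides tends to one and to zero, respectively.

**Theorem 1 (stress).** *The signal $\Sigma(t_*\hat t)/\Sigma_*$ converges in law, in $L^1[0,H]$, to a sawtooth $x(\hat t)$. The sawtooth rises from zero with unit slope and drops back to zero at independent heights, which exceed $x$ with probability $e^{-x^b}$. Each drop is produced by a single avalanche.*

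We call these drops collapses. Their sizes are of order $\Sigma_*^2$ and their recurrence times are Weibull distributed.

Between collapses, smaller avalanches arrive in short bursts. At stress $\Sigma$, the burst rate and the two crossover sizes are

$$r(\Sigma)=\frac{2\mu\epsilon_1}{B}\left(\frac{\epsilon_0\Sigma}{\epsilon_1\dot\Gamma}\right)^{\mu},\qquad S_1=\frac{\dot\Gamma\Sigma}{\tau\epsilon_1},\qquad S_2=\frac{\Sigma^2}{2\tau m(\Sigma)}.\tag{5}$$

Let $N(w)$ be the decreasing function determined by

$$q\int_0^\infty e^{-qw}N(w)\,dw=-\frac12-\frac{\sqrt{2q}\,K'_\omega(\sqrt{2q})}{2\mu\,K_\omega(\sqrt{2q})},\qquad\omega=\sqrt{\mu^2-2q},\tag{6}$$

where $K_\omega$ is the modified Bessel function. Its limits are (Sec. III of SM)

$$N(w)\simeq\frac{12^{1/3}\,w^{-1/3}}{2\mu\,\Gamma(1/3)}\quad(w\to0),\qquad N(w)\simeq\frac{(2w)^{-\mu}}{\Gamma(1+\mu)}\quad(w\to\infty).\tag{7}$$

**Theorem 2 (sizes).** *For $s_0\le s\ll\Sigma_*^2$, the mean number of avalanches with $S>s$ in the record is asymptotic to $t_*\,\mathbb E\int_0^H\rho\big(s,\Sigma_*x(\hat t)\big)\,d\hat t$, where*

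$$\rho(s,\Sigma)=r(\Sigma)\,N(w),\qquad w=\frac{S_2}{S_1}\left(1-e^{-s/S_2}\right).\tag{8}$$

When $m=0$ we read $w=s/S_1$. Writing the cumulative count as $s^{1-\alpha}$, Eqs. (7) and (8) give two scaling ranges:

$$\alpha=\tfrac43\quad(s\ll\Sigma_*),\qquad\qquad\alpha=\tfrac32+\delta\quad(\Sigma_*\ll s\ll\Sigma_*^{2-\nu}).\tag{9}$$

Both ranges cover a diverging number of decades. Beyond $\Sigma_*^{2-\nu}$ the count levels off at the number of collapses.

The difference from Ref. [7] has a simple origin. The rule $S\sim f^2$ comes from a transformation that also rescales $\tau$ and $\epsilon_1$, so it compares different systems. Within one system, an avalanche in the upper range has $S\simeq(\Sigma^2/\tau)\int f\,dt$, which is linear in $f$.

We now consider the interevent times. In the two ranges of Eq. (9), define an exponent $p$ and a rate $\lambda$ by

$$\begin{aligned}
p&=\mu,&\lambda&=r(\Sigma_*),&& s\ll\Sigma_*,\\
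p&=2\mu,&\lambda&=\frac{2\epsilon_1}{B\,\Gamma(\mu)}\left(\frac{\epsilon_0\Sigma_*^2}{2\tau\epsilon_1^2\,s}\right)^{\mu},&&\Sigma_*\ll s\ll\Sigma_*^{2-\nu}.
\end{aligned}\tag{10}$$

**Theorem 3 (interevent times).** *In either range and for every $\theta>0$,*

$$\frac{\#\{t_i>\theta/\lambda\}}{\lambda t_*}\longrightarrow\int_0^Hx(\hat t)^p\,e^{-\theta x(\hat t)^p}\,d\hat t\tag{11}$$

*in law, jointly with Theorem 1. In the upper range this also holds for $\theta=0$, so it accounts for all but a vanishing fraction of the interevent times.*

Within each range, the right-hand side of Eq. (11) does not depend on $s$. This proves invariance under coarse-graining, even for a record containing only a few loading cycles.

For a long record, the renewal-reward theorem shows that $x$ is distributed in time with density $e^{-x^b}/\Gamma(1+1/b)$. Normalizing Eq. (11) and letting $H\to\infty$ gives the master curve

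$$\mathrm{Prob}[\lambda t_i>\theta]=F_p(\theta)=\frac{b}{\Gamma\!\left(\frac{p+1}{b}\right)}\int_0^\infty x^p\,e^{-\theta x^p-x^b}\,dx.\tag{12}$$

In the upper range, $F_{2\mu}$ is the whole distribution, and raising the threshold only stretches time by a factor proportional to $s^{\alpha-1}$. In the lower range, $F_\mu$ describes the intervals between bursts. There, raising the threshold removes short intervals inside bursts and leaves the long ones unchanged.

The density $-F_p'$ has the finite value $\Gamma(\frac{2p+1}{b})/\Gamma(\frac{p+1}{b})$ at $\theta=0$. The substitution $x\to\theta^{-1/p}x$ gives its tail:

$$-F_p'(\theta)\simeq\frac{b\,\Gamma(2+1/p)}{p\,\Gamma\!\left(\frac{p+1}{b}\right)}\,\theta^{-\gamma_\infty}\quad(\theta\to\infty),\qquad\gamma_\infty=2+\frac1p.\tag{13}$$

The master curve is therefore not a Gamma law for any $\gamma$. In the upper range $p=2(\alpha-1)$, and we obtain

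$$\boxed{(\gamma_\infty-2)(\alpha-1)=\tfrac12}\tag{14}$$

for all parameters allowed by Eq. (3). In the same range the short-time exponent is $\gamma=0$, whereas $3-2\alpha=-2\delta$. Thus threshold invariance of $P[t_i]$ does not by itself imply $\gamma=3-2\alpha$.

When $p=b$, the integral in Eq. (12) is elementary. For $n=1/2$ this happens in the upper range at $\delta=1/6$, close to the value $0.16$ chosen in Ref. [7], and gives $F(\theta)=(1+\theta)^{-7/4}$.

For the parameters $\delta=0.16$, $\tau=1$, $\epsilon_0=10^{-7}$ of Ref. [7], the leading-order formulas give $\Sigma_*\approx10^2$. At that stress, $S_1\approx10$ and $S_2\approx5\times10^2$. The upper range is then short, and the exponent $1.33$ reported there agrees with the value $4/3$ of the lower range. The formula $5/4+\delta/2$ coincides with an exponent in Eq. (9) only at $\delta=1/6$.

Our theorems are asymptotic, with $\epsilon_0\to0$ taken before $H\to\infty$, and concern the space-independent model. They do not exclude other effective exponents, or good Gamma fits, over limited ranges at finite $\epsilon_0$. We have performed no simulations.

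To conclude, we have determined the weak-noise statistics of the coupled stress and fluidity equations: the loading cycle, the size distribution with both of its crossovers, and the interevent time distribution. Coarse-graining invariance holds because, within each scaling range, the rate of bursts containing an event larger than $s$ factorizes into a function of $s$ and a power of the slowly varying stress. In the upper range it depends only on $\Sigma^2/s$, which yields Eq. (14). This can be tested by sorting the avalanches of a simulation or experiment according to the stress at which they begin.

---

# Supplementary Material

## I. Rescaled equations

We measure time in units of $1/\epsilon_1$, so the rates $r,\rho,\lambda$ lose a factor $\epsilon_1$. Set $y=|\phi|$, $\epsilon=\epsilon_0/\epsilon_1$, $\kappa=1/(\tau\epsilon_1)$, $v=\kappa\dot\Gamma$ and $L=\Sigma_*$. For $y>0$,

$$dy=\left[-\delta+\frac{(m-y)y^2}{\epsilon_1}\right]y\,dt+\sqrt{\epsilon+y^2}\,dW,\qquad d\Sigma=(v-\kappa y^2\Sigma)\,dt.\tag{S1}$$

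The stress is a functional of the path of $\phi$, stays positive, and grows at most at rate $v$. The noise is nondegenerate and the quartic term is confining. Girsanov's theorem therefore gives a global strong Markov solution, unique in law.

The record has length $HL/v$, and during it $\Sigma\le ML$ with $M=H+1$. An avalanche is in progress exactly when $y>y_c=(\dot\Gamma/\Sigma)^{1/2}$. The function $m$ is nondecreasing, and $m\simeq\Sigma^\nu$ at large stress, with $0<\nu<1$. Since $\mu\le1$, Eq. (4) gives

$$\epsilon^\mu L^{1+\mu\nu}=\text{const},\qquad\epsilon L\le CL^{-\nu}.\tag{S2}$$

Constants $C$ do not depend on $\epsilon$ or $s$. A quantity is *negligible* if it is smaller than every power of $1/L$. The symbols $O_P$ and $o_P$ denote orders in probability. "At stress $xL$" means along any sequence with $\Sigma/L\to x\in(0,M]$, so such statements are locally uniform in $x$. By passing to subsequences, we may assume either $s=O(L)$ or $s\gg L$.

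We cut the trajectory into *trials*. A trial starts at $y=0$, runs until $y=\sqrt\epsilon$, and ends at the next zero of $y$. No avalanche straddles two trials. Let $Q_s$ count the avalanches of a trial that have size above $s$ and start at $\Sigma\le ML$. The last condition is automatic within the record. Put

$$h(z)=\int_0^z(1+\xi^2)^\delta\,d\xi,\qquad\bar T=B\,h(1),$$

and note that $h(z)\simeq z^{2\mu}/(2\mu)$ at large $z$.

In Secs. IV and V we prove that, for $s_0\le s\ll L^2$, a trial begun at stress $xL$ satisfies

$$\mathbb P(Q_s\ge1)\simeq\bar T\,\frac{rN(w)}{1+N(w)},\qquad\mathbb E\,Q_s\simeq\bar T\,rN(w).\tag{S3}$$

Let $\lambda$ denote $rN/(1+N)$ at $\Sigma=L$. By Eq. (7), this agrees asymptotically with Eq. (10). We also prove that, for every initial stress up to $ML$,

$$\mathbb P(Q_s\ge1)\le C\lambda,\qquad\mathbb E\,Q_s^j\le C\lambda\,(1+L/s)^{j/3},\quad j=1,2.\tag{S4}$$

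Besides standard stochastic calculus we use the following identity [16]. If $G$ is a Gamma variable of shape $\mu$ and unit scale, then $\int_0^\infty e^{2(W_t-\mu t)}dt$ has the law of $1/(2G)$. Equivalently, the Bessel process $dZ=-\delta Z^{-1}du+dW_u$, started at $\eta$, hits zero at a time distributed as $\eta^2/(2G)$.

## II. Estimates for a single trial

Let $z=y/\sqrt\epsilon$ and $g=\ln(1+z)$. Since $\frac12\le(1+z^2)/(1+z)^2\le1$, Itô's formula gives, for $y>0$,

$$\text{drift of }g\le-\frac14+\frac{my^2}{\epsilon_1},\qquad d\langle g\rangle\le dt.\tag{S5}$$

**Lemma 1.** *From any state $(y,\Sigma)$, the time $T$ needed to reach $y=0$ satisfies $(\mathbb E\,T^2)^{1/2}\le C[1+\ln(1+z)+\Sigma^\nu]$.*

*Proof.* Let $\Psi(\Sigma)=\tau\int_0^\Sigma m(\sigma)\,d\sigma/\sigma\le C\Sigma^\nu$. Then

$$\frac{d\Psi}{dt}=\frac{\dot\Gamma m}{\epsilon_1\Sigma}-\frac{my^2}{\epsilon_1}.$$

The destabilizing term of Eq. (S5) cancels in $V=g+\Psi\ge0$. By Eq. (3), the drift of $V$ is at most $-c$ for some $c>0$. Hence $e^{cV+c^2t/2}$ is a supermartingale up to $T$, and $\mathbb P(T>t)\le e^{cV_0-c^2t/2}$. ∎

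Next fix a stress bound $\Lambda\in[L^{1/7},2ML]$, and put $\bar k=m(2\Lambda)/\epsilon_1$ and $y_*=(8\bar k)^{-1/2}$. Start with $\Sigma\le\Lambda$, either from $y_0\in[\sqrt\epsilon,y_*]$ or from the beginning of a trial. In the second case set $y_0=\sqrt\epsilon$.

The *linear stage* lasts until the trial ends, $y$ reaches $y_*$, or a time $\ln^2L$ elapses. During this stage $\Sigma\le2\Lambda$. If the initial stress exceeds $L^{1/7}$, Eq. (S1) shows that it changes only by a factor $1+o(1)$. Unless stated otherwise, $\Lambda=ML$.

**Lemma 2.** *Let $y_0\le\ell\le y_*$, and let $U_\ell=\int y^2dt$, taken until the stage ends or $y$ reaches $\ell$.*

*(a) The stage lasts longer than $t$ with probability at most $C(1+y_0/\sqrt\epsilon)^{1/8}e^{-t/C}$. In particular, the time limit is reached with negligible probability.*

*(b) Up to a negligible error, the stage reaches $\ell$ with probability $e^{O(\bar k\ell^2)}\,h(y_0/\sqrt\epsilon)/h(\ell/\sqrt\epsilon)$.*

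*(c) $\mathbb E\,U_\ell\le C\ell^2(y_0/\ell)^{2\mu}\ln L$ and $\mathbb E\,U_\ell^2\le C\ell^4(y_0/\ell)^{2\mu}$.*

*(d) From the beginning of a trial, the mean duration of the stage tends to $\bar T$, uniformly in the initial stress.*

*Proof.* (a) The initial passage to $z=1$ is an exit from a fixed interval with bounded drift and nondegenerate noise, so it has a uniform exponential tail. Afterwards the drift of $g$ is at most $-1/8$, and $e^{g/8+t/128}$ is a supermartingale.

(b) The nonlinear drift, divided by $\epsilon+y^2$, is at most $\bar ky$ in absolute value. The functions $\int_0^y(1+\xi^2/\epsilon)^\delta e^{\pm\bar k\xi^2}d\xi$ are therefore a submartingale and a supermartingale, respectively. Optional stopping and (a) give the claim.

(c) For any $g_1$, take $\Phi$ with $\Phi'(g)=e^{-|g-g_1|/8}$. It is bounded, and $\Phi(g)$ has drift at most $-\Phi'(g)/16$. So from any stopping time, the expected further time spent in $|g-g_1|\le1$ is at most $C$. Applying this bound twice also bounds the second moment.

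Split $[0,\ell]$ into $O(\ln L)$ dyadic shells with upper ends $\ell_j=2^{-j}\ell$, the last shell having $\ell_j$ of order $\sqrt\epsilon$ and extending to zero. By (b), shell $j$ is visited with probability at most $C(y_0/\ell_j)^{2\mu}$. The same bound therefore holds for the first two moments of the time $T_j$ spent there. Since $U_\ell\le\sum_j\ell_j^2T_j$, summation and Minkowski's inequality give (c).

(d) On bounded sets, the coefficients of the equation for $z$ converge uniformly to those of $dz=-\delta z\,dt+\sqrt{1+z^2}\,dW$. The durations converge in law, and by (a) also in mean. The limit has scale function $h$ and speed density $2(1+z^2)^{-1-\delta}$. Its mean time to go from $0$ to $1$ and back is $h(1)\int_0^\infty2(1+z^2)^{-1-\delta}dz=\bar T$. ∎

Parts (a)–(c) and Chebyshev's inequality give a bound that we use repeatedly:

$$\mathbb P\left(\text{the trial outlasts the stage, reaches }\ell,\text{ or has }\textstyle\int y^2dt>\ell^2\right)\le C(y_0/\ell)^{2\mu}.\tag{S6}$$

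## III. Crossover function

Let $X_t=W_t-\mu t$ start at zero, and give each positive excursion the area $a=\int(e^{2X}-1)\,dt$. Let $Q(w)$ count the excursions with $a>w$, and define $N(w)=\mathbb E\,Q(w)$. We show that this function satisfies Eqs. (6) and (7).

The process restarts from zero after each counted excursion. Hence $Q(w)$ is geometric, with

$$\mathbb P(Q\ge1)=\frac{N}{1+N},\qquad\mathbb E\,Q^j\le C_j(1+N)^j.\tag{S7}$$

Once an excursion has reached $\xi>0$, its remaining area is a first-passage time of a regular time-changed diffusion. It has no atoms, so $N$ is continuous. The Laplace transform $\psi(\xi)$ of the remaining area is the bounded solution of

$$\tfrac12\psi''-\mu\psi'=q(e^{2\xi}-1)\psi,\qquad\psi(0)=1,$$

namely $\psi=e^{\mu\xi}K_\omega(\sqrt{2q}\,e^\xi)/K_\omega(\sqrt{2q})$.

The mean number of excursions reaching $\xi$ is $1/(e^{2\mu\xi}-1)$. By monotone convergence,

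$$q\int_0^\infty e^{-qw}N\,dw=\mathbb E\sum(1-e^{-qa})=\lim_{\xi\to0}\frac{1-\psi(\xi)}{e^{2\mu\xi}-1}=-\frac{\psi'(0)}{2\mu}.$$

This is Eq. (6).

For $q\to\infty$, Brownian scaling gives $\psi((4q)^{-1/3}\xi)\to\mathrm{Ai}(\xi)/\mathrm{Ai}(0)$. The rescaled differential equation converges to Airy's equation, so the derivatives converge too. Thus $-\psi'(0)\simeq(12q)^{1/3}\Gamma(2/3)/\Gamma(1/3)$. Karamata's Tauberian theorem, applied to the monotone function $N$, gives the first limit in Eq. (7).

For $w\to\infty$, every area is smaller than $\int_0^\infty e^{2X}dt$, so

$$\mathbb P(Q\ge1)\le\mathbb P\left(G<\frac1{2w}\right)\simeq\frac{(2w)^{-\mu}}{\Gamma(1+\mu)}.$$

Conversely, $e^X$ reaches $\eta\sqrt w$ with probability $(\eta^2w)^{-\mu}$. The remaining area divided by $w$ then converges in law to $\eta^2/(2G)$. Hence $\liminf w^\mu\,\mathbb P(Q\ge1)\ge\eta^{-2\mu}\,\mathbb P(G<\eta^2/2)$. Letting $\eta\to0$ matches the upper bound and completes Eq. (7).

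## IV. Statistics of small avalanches

Here $s_0\le s=O(L)$. Avalanches are the positive excursions of $Y=\ln(y/y_c)$, and $S=v\int\Sigma\,(e^{2Y}-1)\,dt$. From Eq. (S1),

$$dY=\left[-\mu-\frac{\epsilon}{2y^2}+\frac{(m-y)y^2}{\epsilon_1}+\frac{v}{2\Sigma}(1-e^{2Y})\right]dt+\sqrt{1+\frac{\epsilon}{y^2}}\,dW.$$

Fix a large $K$. A *block* starts when $Y=0$ and $L^{1/6}\le\Sigma\le ML$. It ends when $|Y|=K$ or after a time $\ln^2L$. The next block starts at the first later time when the starting condition holds.

Within a block the stress changes by a factor $1+o(1)$. By Eq. (S2), all corrections to the drift $-\mu$ and to the unit variance are $O(L^{-c})$ for some $c>0$. After a time change of rate $1+o(1)$, Girsanov's theorem identifies $Y$ with $X$, up to a density that tends to one in mean square. Moreover, $S=(1+o(1))S_1a$ uniformly over the excursions completed in the block.

Equations (7) and (S7) and the Cauchy–Schwarz inequality now bound the number of counted avalanches that start in one block. Its root mean square is at most $C(1+L/s)^{1/3}$.

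A block is followed by another in the same trial with probability at most $Ce^{-2\mu K}+o(1)$, with $C$ independent of $K$. For an exit at $+K$ this is the Brownian hitting probability. After an exit at $-K$ it follows from Lemma 2(b), with $\Lambda$ equal to the current stress. The time limit is reached with probability $o(1)$. By Minkowski's inequality, the root mean square bound extends to the sum over all blocks of the trial.

It remains to count avalanches that start below $\Sigma_1=L^{1/6}$. Consider the first time at which $Y=0$ and $\sqrt{2s}\le\Sigma\le\Sigma_1$. By Lemma 1, the remaining duration $T$ of the trial has root mean square at most $C\Sigma_1$. The later stress drops add up to at most $\Sigma_1+vT$. The number of counted avalanches starting below $\Sigma_1$ is therefore at most $\Sigma_1(\Sigma_1+vT)/s$. Its root mean square is at most $CL^{1/3}/s\le C(L/s)^{1/3}$.

Any counted avalanche requires $y$ to reach $(\dot\Gamma/ML)^{1/2}$. This has probability at most $C(\epsilon L)^\mu\le C\lambda$. Together with the bounds above, this proves Eq. (S4).

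Now let the trial begin at stress $xL$. By Lemma 2(b), it reaches $Y=0$ with probability

$$\simeq2\mu\,h(1)\,(\epsilon\Sigma/\dot\Gamma)^\mu=\bar T\,r(\Sigma).$$

Condition on this event. In the first block, the count lies between the stopped Brownian counts at thresholds $(1\pm o(1))s/S_1$, apart from a possible unfinished excursion. We have $N((1+o(1))w)\simeq N(w)$, also when $w\to0$, by Eq. (7).

Later blocks, an unfinished excursion, and the continuation of $X$ beyond the block matter only with probability $O(e^{-2\mu K})+o(1)$. A fall of the stress below $\Sigma_1$ has probability $o(1)$, by Eq. (S6). By Cauchy–Schwarz, these events change the mean count by a relative amount $O(e^{-\mu K})+o(1)$. Letting $K\to\infty$ proves Eq. (S3), since here $w\simeq s/S_1$.

## V. Statistics of large avalanches

Here $L\ll s\ll L^2$. In the clock $u=\int y^2dt$,

$$dy=\left[-\frac\delta y+\frac{(m-y)y}{\epsilon_1}\right]du+\sqrt{1+\frac\epsilon{y^2}}\,dW_u,\qquad\frac{d\ln\Sigma}{du}=-\kappa\left(1-\frac{y_c^2}{y^2}\right).\tag{S8}$$

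The size of an avalanche is $S=\kappa\int\Sigma^2(1-y_c^2/y^2)\,du$.

Put $\ell^2=\min(s/L^2,L^{-\nu})$. Applying Eq. (S6) at a small fixed multiple of $\ell$ gives $\mathbb P(Q_s\ge1)\le C(\epsilon/\ell^2)^\mu\le C\lambda$, for every initial stress up to $ML$.

**Repeated events.** An avalanche larger than $s$ must start at a stress above $\sqrt{2s}\gg L^{1/2}$. After one such avalanche, wait until $y=y_c$ and $L^{1/2}\le\Sigma\le ML$. Apply Eq. (S6) with $\Lambda=\Sigma$, at the squared level $\min(y_*^2,s/(4\kappa\Sigma^2))$. Another counted avalanche in the same trial then has probability at most

$$C\left[\Sigma^{-(1-\nu)\mu}+(\Sigma/s)^\mu\right]=o(1).$$

Thus $\mathbb E\,Q_s^2\simeq\mathbb E\,Q_s\simeq\mathbb P(Q_s\ge1)$, and Eq. (S4) follows.

**Limiting diffusion.** Let the trial begin at stress $xL$, so that $\ell\gg y_c$, and put $k=m(\Sigma)/\epsilon_1$. Along a subsequence,

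$$k\ell^2\to\hat k\in[0,\infty),\qquad \frac{s}{\kappa\Sigma^2\ell^2}\to\hat u\in(0,\infty].$$

If $\hat u=\infty$, then $\hat k>0$.

Suppose $y$ has reached $\eta\ell$, and rescale $y$ by $\ell$ and $u$ by $\ell^2$. On compact subsets of $(0,\infty)$, the coefficients in Eq. (S8) converge uniformly and the relative change of stress vanishes. Up to its exit from any such set, the process converges in law to

$$dZ=(-\delta/Z+\hat kZ)\,du+dW_u,\qquad Z_0=\eta.$$

This is $e^{\hat ku}$ times the Bessel process of Sec. I evaluated at time $(1-e^{-2\hat ku})/(2\hat k)$. Its hitting time $\zeta$ of zero therefore satisfies

$$\mathbb P(\zeta\ge\hat u)=\mathbb P\left(G<\frac{\eta^2\hat k}{1-e^{-2\hat k\hat u}}\right),\tag{S9}$$

with the obvious limit when $\hat k=0$.

While $Z$ is positive we have $y\gg y_c$. The motion is then part of one avalanche, whose size grows as $\kappa\Sigma^2\ell^2$ times the rescaled clock. If $\zeta<\infty$, stop at a small level $\eta'\ell$. By Eq. (S6), the remaining rescaled clock time tends to zero in probability as $\eta'\to0$. In this case the avalanche gains size $\kappa\Sigma^2\ell^2(\zeta+o_P(1))$, later avalanches in the trial have size $o_P(s)$, and the stress changes by $o_P(L)$.

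**Collapse.** If $\zeta=\infty$, then $\hat k>0$ and $Z\to\infty$. So $y$ reaches $y_1=KL^{-\nu/2}$ for any fixed $K$. Fix $\chi\in(0,x)$, and set $m_1=m(\chi L)$ and $c_1=m_1y_1/(8\epsilon_1)$.

Consider the motion while $\Sigma\ge\chi L$ and $y\ge y_1/2$. For large $K$ and $y\le m_1/2$, the drift in Eq. (S8) is at least $c_1$ and the variance is at most $2$. There $e^{-c_1y}$ has nonpositive drift. For $y>m_1/2$, the positive part of its drift is uniformly negligible.

Throughout this motion $d\ln\Sigma/du\le-\kappa/2$, so it lasts a bounded clock time. By optional stopping, $y$ falls to $y_1/2$ before $\Sigma$ falls to $\chi L$ with probability at most

$$e^{-c_1y_1/2}+o(1)=e^{-\chi^\nu K^2/(16\epsilon_1)}+o(1).$$

Let $K\to\infty$ and then $\chi\to0$. On $\zeta=\infty$, a single avalanche thus lowers the stress to $o_P(L)$. Its size is $(1+o_P(1))\Sigma^2/2$, which exceeds $s$. By Lemma 1 the trial lasts $O_P(L^\nu)$, so it also ends at stress $o_P(L)$.

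**Probability per trial.** By Lemma 2(b), the level $\eta\ell$ is reached with probability

$$(1+O(\eta^2)+o(1))\,2\mu\,h(1)\left(\frac{\epsilon}{\eta^2\ell^2}\right)^\mu.$$

For any fixed $\beta>0$, Lemma 2(c) shows that the clock exceeds $\beta\ell^2$ before that level is reached with probability at most $C\beta^{-2}\eta^{4-2\mu}(\epsilon/\ell^2)^\mu$. This bound includes trials that never reach the level.

Multiply by Eq. (S9) and use $\mathbb P(G<\xi)\simeq\xi^\mu/\Gamma(1+\mu)$ for small $\xi$. Letting $\eta\to0$ and then $\beta\to0$, we obtain

$$\mathbb P(Q_s\ge1)\simeq\frac{2h(1)}{\Gamma(\mu)}\left[\frac{\epsilon k}{1-e^{-s/S_2}}\right]^\mu.\tag{S10}$$

Here $w\to\infty$, so by Eq. (7) this equals $\bar TrN(w)$ to leading order. This proves Eq. (S3).

The case $\hat u=\infty$ gives the probability of a collapse. By the definition (4) of $L$,

$$\mathbb P(\text{collapse})\simeq\frac{2h(1)}{\Gamma(\mu)}(\epsilon k)^\mu\simeq\frac{v\bar T}{L}\,b\,x^{b-1}.\tag{S11}$$

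## VI. Stress signal and size distribution

*Proof of Theorem 1.* Each trial has a conditional probability bounded away from zero of lasting at least one time unit. The number $J$ of trials begun in the record therefore satisfies $\mathbb E J^2\le CL^2$.

Call a trial *major* if it outlasts its linear stage. By Eqs. (S2) and (S6), this has conditional probability at most $C/L$. So there are $O_P(1)$ major trials, and by Lemma 1 they occupy a total time $O_P(L^\nu)$.

Lemma 2(a,d) and the martingale maximal inequality then show that trial $j$ starts at time $j\bar T+o_P(L)$, uniformly in $j\le J$. By Lemma 2(c), the expected stress lost in all linear stages together is at most

$$CL\cdot L\cdot y_*^2\,(\epsilon/y_*^2)^\mu\ln L=O(L^{1-\nu}\ln L)=o(L).$$

Between major trials, $\Sigma/L$ therefore rises with unit slope in $\hat t=vt/L$, up to $o_P(1)$.

The probability of a major trial while the stress climbs from $o(L)$ to $\eta L$ is $O(\eta)$. Above $\eta L$, Sec. V shows that a major trial either changes the stress by $o_P(L)$ or resets it to $o_P(L)$. By Eq. (S11), resets have hazard $bx^{b-1}$ per unit $\hat t$.

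Letting $\eta\to0$, the first peak exceeds $x$ with limiting probability $e^{-x^b}$. The strong Markov property at the end of each collapsing trial gives independent copies of this cycle. ∎

Let $x_jL$ be the stress at the start of trial $j$. The same estimates show that, for continuous $\Phi$ and jointly with Theorem 1,

$$\frac{v\bar T}{L}\sum_{j\le J}\Phi(x_j)\longrightarrow\int_0^H\Phi\big(x(\hat t)\big)\,d\hat t.\tag{S12}$$

The means converge too, because $J/L$ is uniformly integrable.

*Proof of Theorem 2.* The mean of $\sum_{j\le J}Q_s^{(j)}$ equals the mean of the sum of its conditional expectations. For trials with $x_j\ge\eta$, use Eqs. (S3) and (S12). This is legitimate because, along subsequences, $\rho(s,xL)/\rho(s,L)$ converges locally uniformly to a continuous positive function.

The rate $\rho(s,L)$ is of order $\lambda(1+L/s)^{1/3}$. By Eq. (S4), trials with $x_j<\eta$ therefore contribute a relative amount $O(\eta)$.

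The last trial may extend beyond the record. If it begins within a time $\eta L$ of the end, its relative contribution is again $O(\eta)$. Otherwise it lasts longer than $\eta L$, which has probability $o(1)$. Its relative contribution is then $o(1)$, by Cauchy–Schwarz, Eq. (S4) and $\lambda L\ge1/C$. Letting $\eta\to0$ finishes the proof. ∎

## VII. Interevent times under coarse-graining

*Proof of Theorem 3.* Call a trial *marked* if $Q_s\ge1$. In both ranges of Eq. (10), Eqs. (7) and (S3) show that a trial at stress $xL$ is marked with probability $\simeq\bar T\lambda x^p$. Equation (S2) gives

$$\lambda L\to\infty,\qquad\lambda\ln^2L\to0.$$

Suppose a marked trial ends at stress $xL$. With probability $1-o(1)$, the next $O(1/\lambda)$ trials include no major one. Over these trials the stress changes by $o_P(L)$, and the durations obey the law of large numbers with mean $\bar T$. The waiting time $D$ until the next marked trial therefore satisfies

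$$\mathbb P(\lambda D>\theta\mid\text{past})\longrightarrow e^{-\theta x^p},$$

locally uniformly in $x>0$.

Now sum the indicators of $\lambda D>\theta$ over the marked trials. First replace each indicator by its conditional probability. Then replace each indicator of marking by its conditional probability. Each replacement changes the sum by a martingale of variance $O(\lambda L)$, hence by $o_P(\lambda L)$.

Trials with $x_j<\eta$ contribute $O(\eta\lambda L)$ in mean, by Eq. (S4). Except in the $O_P(1)$ major trials, the initial and final stresses of a trial differ by $o(L)$. Letting $\eta\to0$, we obtain

$$\#\{\lambda D>\theta\}=\bar T\lambda\sum_{j\le J}x_j^p\,e^{-\theta x_j^p}+o_P(\lambda L).\tag{S13}$$

It remains to pass from $D$ to the interevent times. A trial that is not major lasts at most $\ln^2L\ll1/\lambda$. It contains no interevent time longer than $\theta/\lambda$, and it changes the adjacent ones by $o(1/\lambda)$. Major trials contain or adjoin only $O_P(1+\lambda L^\nu)=o_P(\lambda L)$ interevent times that long.

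Since the limit is continuous in $\theta$, Eq. (S13) also holds with $t_i$ in place of $D$. Equation (S12) then gives Eq. (11).

In the upper range, Sec. V shows that the mean number of counted avalanches beyond the first in each marked trial totals $o(\lambda L)$. The number of interevent times therefore equals the number of marked trials up to $o_P(\lambda L)$. This gives Eq. (11) at $\theta=0$. ∎
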